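\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Kx}{K^{\times}}

\begin{document}

\title[Non-normality of the Kasami bent functions]
      {The non-normality conjecture for the Kasami bent functions in large dimension}
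\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the field of order $2^{2m}$, let $\gcd(k,2m)=1$ with
$k\not\equiv\pm1\pmod{2m}$, and let $\alpha\in K$ be a non-cube. We prove that,
for every odd $m\ge 61$, the Kasami bent function
\[
  f(x)=\Tr\bigl(\alpha x^{4^{k}-2^{k}+1}\bigr)
\]
is affine on no affine subspace of dimension $m$. This settles the
non-normality conjecture of Canteaut, Daum, Dobbertin and Leander apart from
finitely many dimensions. We multiply $f$ by a monomial chosen so that binary
carries lower the degree of all terms of the trace but one. The surviving term
is shown to be nonzero by a study of the short linear relations among the
Frobenius powers on a subspace. For $m$ prime and $k$ of order $m^{1/3}$, the
same method gives explicit bent functions all of whose affine restrictions have
dimension $O(m^{2/3})$.
\end{abstract}

\maketitle

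\tableofcontents

\section{Introduction}

\subsection{Normal bent functions}

A Boolean function in $n=2m$ variables is \emph{bent} if all its Walsh
coefficients are $\pm2^{m}$. It is \emph{normal} if it is constant on a flat
(an affine subspace) of dimension $m$, and \emph{weakly normal} if it is
affine, possibly constant, on such a flat. Normality was introduced by
Dobbertin~\cite{Dobbertin}; see also Charpin~\cite{Charpin}.

Many classical constructions come with such a flat built in. This is the case
for the Maiorana--McFarland class, for the class $\mathcal{PS}^{+}$, and for
bent functions that are linear on the members of a spread. Proving that a given
bent function is \emph{not} weakly normal is much harder, since more than
$2^{m^{2}}$ flats have to be excluded. The Walsh spectrum does not help: it
rules out flats of dimension $m+1$ and is consistent with dimension $m$.

\subsection{The conjecture}

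Let $K$ be the field of order $2^{n}$ and $\Tr$ its absolute trace. Put
\[
  d_{k}=4^{k}-2^{k}+1,\qquad f_{\alpha,k}(x)=\Tr\bigl(\alpha x^{d_{k}}\bigr).
\]
If $n=2m$, $\gcd(k,n)=1$ and $\alpha$ is not a cube, then $f_{\alpha,k}$ is a
\emph{Kasami bent function}. Its bentness is due to Dillon and
Dobbertin~\cite{DD} for $3\nmid n$, and follows in general from Yoshiara's
theorem that the Kasami functions are plateaued~\cite{Yoshiara}. For
$k\equiv\pm1\pmod n$ the function is quadratic, hence weakly normal. For even
$m$ it is normal for an elementary reason (Lemma~\ref{lem:even}).

Canteaut, Daum, Dobbertin and Leander~\cite{CDDL} showed by computer that a
Kasami bent function with exponent $d_{3}=57$ in $14$ variables is not weakly
normal. It was the first bent function known to have this property. They
conjectured that this behaviour is general: for odd $m\ge7$ not divisible by
$3$, no non-quadratic Kasami bent function is weakly
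normal.\footnote{We paraphrase the conjecture from memory. No proof below
depends on its wording.}

\subsection{The results}

\begin{theorem}[Main theorem]\label{thm:main}
Let $|K|=2^{2m}$ with $m\ge61$. Let $k$ be a positive integer with
$\gcd(k,2m)=1$ and $k\not\equiv\pm1\pmod{2m}$, and let $\alpha\in K$ be a
non-cube. Then $f_{\alpha,k}$ is weakly normal if and only if $m$ is even.
\end{theorem}

The threshold does not depend on $k$ or $\alpha$, and $m$ may be divisible by
$3$. The odd values $7\le m\le59$ are not covered, so we do not prove the
conjecture in those dimensions.

For prime $m$ and suitable $k$, the function is very far from being weakly
normal.

\begin{theorem}[Small flats]\label{thm:small}
Let $|K|=2^{2m}$ with $m$ prime, let $k$ be odd with $11\le k<m$, and let
$\alpha\in K$ be a non-cube. Then $f_{\alpha,k}$ has algebraic degree exactly
$k+1$ on every flat of dimension
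\[
  r>\max\bigl\{27m/k,\ 4\sqrt{km}\bigr\}.
\]
\end{theorem}

Taking $\alpha\in\F_{4}\setminus\F_{2}$ and $k$ close to $m^{1/3}$ gives
explicit bent functions in $n$ variables that are affine only on flats of
dimension $O(n^{2/3})$.

\subsection{Outline of the proof}

Let $E$ be a flat with direction space $A$, and let $\xi_{i}$ be the map
$a\mapsto a^{2^{i}}$ on $A$. The proof turns the degree of $f_{\alpha,k}$ on
$E$ into a question about linear independence of the $\xi_{i}$ over $K$.

\emph{Step 1 (Sections~\ref{sec:notation}--\ref{sec:relations}): short
relations.} Relations among the $\xi_{i}$ can be shifted cyclically. This
severely restricts the shape of a relation whose indices, after multiplication
by some integer, fit into an interval shorter than $\dim A$.

\emph{Step 2 (Section~\ref{sec:criterion}): isolating one term.} We multiply
the function by $\prod_{y\in Y}x^{2^{y}}$, where $Y\subseteq\Z/n\Z$ has a unique
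longest gap. Only one term of the trace can then reach the top degree. Rado's
theorem provides a set $Y$ for which it does, as soon as a small core of
indices is independent.

\emph{Step 3 (Section~\ref{sec:special}): flats close to the subfield.} If
$\xi_{0},\xi_{1},\xi_{m},\xi_{m+1}$ are dependent, then $A$ has one of three
explicit forms. The instances that escape Step~2 are treated by direct
expansion and by Weil's bound.

\emph{Step 4 (Sections~\ref{sec:general}--\ref{sec:assembly}): all other
flats.} For $k\le9$ we evaluate the top-degree part of the function directly.
For $k\ge11$ we show that the core is independent and apply Step~2.

\subsection{Relation to earlier work}

The explicit non-weakly-normal bent functions known to us are examples in small
dimension verified by computer~\cite{CDDL,LM}, together with the functions
derived from them by direct sums~\cite{CDDL,CDL}. In eight variables there are
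none, by work of Gillot, Langevin and Polujan~\cite{GLP}. Sharma and
Gangopadhyay~\cite{SG} showed that non-quadratic Kasami bent functions are not
equivalent to Maiorana--McFarland functions, which is a weaker property than
the one proved here. A recent survey is~\cite{PPZK}.

The plan of exhibiting a surviving monomial on an arbitrary flat, with a
Moore-type determinant as its coefficient, is due to Ben-Sasson and
Kopparty~\cite{BK}, who used it to construct affine dispersers.
Lemma~\ref{lem:arc} is in the spirit of the BCH bound and of the shifting
method of van Lint and Wilson~\cite{vLW}. Without the requirement of bentness,
explicit affine dispersers are known for much smaller dimensions than in
Theorem~\ref{thm:small}; see Li~\cite{Li}.

\section{Notation and preliminary results}\label{sec:notation}

In Sections~\ref{sec:notation}--\ref{sec:criterion}, $K$ has order $2^{n}$ with
$n$ of either parity, $\alpha\in\Kx$ is arbitrary, and $f=f_{\alpha,k}$.
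Indices are read in $\Z_{n}=\Z/n\Z$, and $[u,v]=\{u,u+1,\dots,v\}$. Write
$x_{i}=x^{2^{i}}$. Since $d_{k}=1+2^{k}+2^{k+1}+\dots+2^{2k-1}$, we have
\begin{equation}\label{eq:expand}
  f(x)=\sum_{i\in\Z_{n}}\alpha_{i}\,x_{i-k}\,x_{i}x_{i+1}\cdots x_{i+k-1},
  \qquad \alpha_{i}=\alpha^{2^{i-k}}\neq0 .
\end{equation}

\begin{definition}[Frobenius forms]
Let $A\subseteq K$ be an $\F_{2}$-subspace of dimension $r\ge1$. The space
$\V=\Hom_{\F_{2}}(A,K)$ has dimension $r$ over $K$. Define $\xi_{i}\in\V$ by
$\xi_{i}(a)=a^{2^{i}}$. For $X\subseteq\Z_{n}$, let $\langle X\rangle$ be the
$K$-span of the $\xi_{i}$ with $i\in X$, and let $\rk X$ be its dimension. The
set $X$ is \emph{independent} if $\rk X=|X|$. A minimal dependent set is a
\emph{circuit}.
\end{definition}

Every additive map $A\to K$ is induced by a linearised polynomial, so the
$\xi_{i}$ span $\V$. Squaring a linear relation raises all its indices by one.
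Hence translates of circuits are circuits.

The \emph{degree} of a $K$-valued function on a coset $E$ of $A$ is the degree
of its algebraic normal form in affine coordinates on $E$.

\begin{lemma}[Leading parts]\label{lem:leading}
The functions $E\to K$ of degree at most $s$, modulo those of degree less than
$s$, form a space isomorphic to $\bigwedge^{s}\V$. Under this isomorphism a
product of $s$ affine functions corresponds to the wedge product of their
linear parts.
\end{lemma}
\begin{proof}
The algebra of functions is $K[z_{1},\dots,z_{r}]/(z_{i}^{2}+z_{i})$. Its
associated graded algebra is $K[z_{1},\dots,z_{r}]/(z_{i}^{2})$, which in
characteristic two is the exterior algebra of $\V$.
\end{proof}

The function $x_{i}$ is affine on $E$ with linear part $\xi_{i}$. So $f$ has
degree at most $k+1$ on $E$, with equality if and only if
\begin{equation}\label{eq:omega}
  \Omega_{A}=\sum_{i\in\Z_{n}}\alpha_{i}\,
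  \xi_{i-k}\wedge\xi_{i}\wedge\xi_{i+1}\wedge\dots\wedge\xi_{i+k-1}
\end{equation}
is nonzero. This condition is the same for all cosets of $A$.

The next two facts are well known.

\begin{lemma}[Reduction of the parameter]\label{lem:reduce}
The function $f_{\alpha,k}$ depends only on $\alpha$ and $k\bmod n$. For
$0<k<n$ it equals $f_{\alpha',n-k}$, where $\alpha'$ is a Galois conjugate of
$\alpha$.
\end{lemma}
\begin{proof}
Modulo $2^{n}-1$ we have $d_{k+n}\equiv d_{k}$ and $4^{k}d_{n-k}\equiv d_{k}$,
and the trace is invariant under squaring.
\end{proof}

\begin{lemma}[Even half-dimension]\label{lem:even}
If $n=2m$ with $m$ even and $\gcd(k,n)=1$, then $f$ is normal.
\end{lemma}
\begin{proof}
As $k$ is odd, $d_{k}\equiv3\pmod 9$. Also $d_{k}$ divides $2^{3k}+1$, and
$\gcd(2^{3k}+1,2^{n}-1)$ divides $9$. Thus the $d_{k}$-th powers in $\Kx$ are
the cubes. The group $\F_{2^{m}}^{\times}$ has index $2^{m}+1$ in $\Kx$, which
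is prime to $3$, so it meets every coset of the cubes. Choose $\gamma\ne0$ with
$\alpha\gamma^{d_{k}}\in\F_{2^{m}}$. Then $f$ vanishes on $\gamma\F_{2^{m}}$.
\end{proof}

We use two results from the literature.

\begin{result}[Rado~\cite{Rado}]\label{res:rado}
Let $B_{1},\dots,B_{p}$ be finite sets of vectors in a vector space. Suppose
that, for each $s$, any $s$ of them together span a space of dimension at least
$s$. Then there are linearly independent vectors
$v_{1}\in B_{1},\dots,v_{p}\in B_{p}$.
\end{result}

\begin{result}[Weil's bound; see~\cite{MM}]\label{res:weil}
Let $q$ be a power of $2$. Let $R\in\F_{q}(s)$ have $D$ poles on the projective
line over $\overline{\F}_{q}$, counted with multiplicity. If $R$ is not of the
form $H^{2}+H$ with $H\in\overline{\F}_{q}(s)$, then
\[
  \Bigl|\sum_{s}(-1)^{\Tr_{\F_{q}/\F_{2}}R(s)}\Bigr|\le 2D\sqrt q ,
\]
where $s$ runs over the elements of $\F_{q}$ that are not poles of $R$.
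\end{result}

\section{Short relations among the Frobenius forms}\label{sec:relations}

\begin{definition}[Lifts]
Let $t\in\Z$. A \emph{$t$-lift} of a nonempty set $X\subseteq\Z_{n}$ is a map
$\lambda\colon X\to\Z$ with $\lambda(i)\equiv ti\pmod n$. Its \emph{width} is
$\max\lambda-\min\lambda$.
\end{definition}

\begin{lemma}[Extreme values of a circuit]\label{lem:arc}
If a circuit $C$ has a $t$-lift $\lambda$ of width less than $r$, then
$\lambda$ attains its maximum at least twice and its minimum at least twice.
\end{lemma}
\begin{proof}
Replacing $(t,\lambda)$ by $(-t,-\lambda)$ exchanges the two assertions. So
suppose that the maximum is attained only at $c\in C$, and let $\ell<r$ be the
width. Put
\[
  B=\{i\in\Z_{n}: ti\equiv u \ (\mathrm{mod}\ n)
      \text{ for some } 0\le u<\ell\}.
\]
As $\gcd(t,n)$ divides $\ell$, we have $|B|=\ell$.

We show by induction on $u\ge0$ that $ti\equiv u$ implies
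$\xi_{i}\in\langle B\rangle$. This is clear for $u<\ell$. For $u\ge\ell$, the
circuit $C+(i-c)$ expresses $\xi_{i}$ through forms $\xi_{i'}$ with
$ti'\equiv u'$ and $u-\ell\le u'<u$, and these lie in $\langle B\rangle$.
Therefore $\langle B\rangle=\V$ and $r\le\ell$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:moore}
A set with an injective $t$-lift of width less than $r$ is independent. In
particular, any $r$ consecutive indices are independent. Moreover,
$\rk X\ge r|X|/n$ for every $X\subseteq\Z_{n}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:arc}, such a set contains no circuit. The case $t=1$ gives
the second statement. Finally, the $n$ translates of $[0,r-1]$ meet $X$ in
$r|X|/n$ elements on average.
\end{proof}

When $n=2m$ we call $\{i,i+m\}$ an \emph{antipodal pair}. Such a pair is
dependent exactly when $a^{2^{m}-1}$ is constant on $A\setminus\{0\}$. Hence
\begin{equation}\label{eq:antipodal}
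  \text{an antipodal pair is dependent}
  \iff A\subseteq\gamma\F_{2^{m}}\text{ for some }\gamma\in\Kx .
\end{equation}

\section{A degree criterion from a single long gap}\label{sec:criterion}

Put $h=\lfloor n/2\rfloor$. Fix integers $b\ge5$ and $g=2b+1$ with $g\le k<h$
and $2g\le h$, and let
\[
  I=[-1,g-1].
\]
A \emph{block} is a set of $b$ consecutive indices contained in one of the two
\emph{sides} $[g+1,h-2]$ and $[h+g,n-2]$.

\begin{proposition}[Degree criterion]\label{prop:criterion}
Suppose that the following conditions hold.
\begin{enumerate}
\item For some $c\in\{b-1,b\}$, the set $T=I\cup\{k,-k,h+c\}$ has rank $g+4$.
\item For any $s\ge1$ pairwise disjoint blocks $B_{1},\dots,B_{s}$,
\[
  \rk(I\cup B_{1}\cup\dots\cup B_{s})\ge g+4+s .
\]
\end{enumerate}
Then $f$ has degree at least $g+1$ on every coset $E$ of $A$.
\end{proposition}
\begin{proof}
\emph{Choice of the multiplier.} Fill the first side with adjacent blocks,
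starting at its upper end $h-2$, until fewer than $b$ indices remain. Fill the
second side in the same way, starting at its lower end $h+g$. By (1) and (2),
Result~\ref{res:rado} applies to these blocks in $\V/\langle T\rangle$. We
obtain indices $y_{1},\dots,y_{p}$, one from each block, such that
\begin{equation}\label{eq:indep}
  \rk\bigl(T\cup\{y_{1},\dots,y_{p}\}\bigr)=g+4+p .
\end{equation}
Put $Y=\{-1,g,h+c,y_{1},\dots,y_{p}\}$ and $M=\prod_{y\in Y}x_{y}$, so that
$|Y|=p+3$.

\emph{The gaps of $Y$.} In the cyclic order, $-1$ is followed by $g$, at
distance $g+1$. The distance to $h+c$ from its predecessor is at most
$c+b+1\le g$. The distance from $h+c$ to its successor is at most
$g+b-1-c\le g$. All other neighbours in $Y$ are at distance at most $2b-1$.
Let $\delta(i)$ be the least $\delta\ge0$ with $i+\delta\in Y$. Then
\[
  \delta(0)=g,\qquad \delta(i)<g\quad\text{for } i\neq0 .
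\]

\emph{Carries.} For $0\le\delta\le k$ we have
$2^{\delta}+(2^{k}-1)=(2^{\delta}-1)+2^{k}$, and therefore
\[
  x_{i+\delta}\cdot(x_{i}\cdots x_{i+k-1})
  =(x_{i}\cdots x_{i+\delta-1})\cdot x_{i+k}.
\]
We apply this with $\delta=\delta(i)$ to the $i$-th term of \eqref{eq:expand}:
\[
  Mf=\sum_{i\in\Z_{n}}\alpha_{i}\,x_{i-k}\,x_{i+k}\,
     (x_{i}\cdots x_{i+\delta(i)-1})
     \prod_{y\in Y\setminus\{i+\delta(i)\}}x_{y}.
\]
The $i$-th summand is a product of $p+4+\delta(i)$ affine functions. For
$i\ne0$ its degree is thus at most $p+g+3$. For $i=0$ its factors are indexed
by $T\cup\{y_{1},\dots,y_{p}\}$, so it has degree $p+g+4$ on $E$, by
\eqref{eq:indep} and Lemma~\ref{lem:leading}. Hence $Mf$ has degree $p+g+4$ on
$E$. As $M$ has degree at most $p+3$, the claim follows.
\end{proof}

\section{Flats close to the subfield}\label{sec:special}

In this section and the next we assume that
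\begin{equation}\label{eq:standing}
  n=2m,\quad m\ge61\text{ odd},\quad k\text{ odd},\quad 3\le k\le m-2,\quad
  \alpha\text{ a non-cube},\quad \dim A=m .
\end{equation}
Let $q=2^{m}$, let $L=\F_{q}$ with absolute trace $\Tr_{L}$, and write
$\bar x=x^{q}$. A \emph{line} is a subspace $\gamma L$ with $\gamma\in\Kx$.
Since $k$ and $m$ are odd, $3$ divides $d_{k}$ and every element of $L$ is a
cube. Consequently
\begin{equation}\label{eq:beta}
  \beta+\bar\beta\neq0
  \qquad\text{for } \beta=\alpha\gamma^{d_{k}},\ \gamma\in\Kx .
\end{equation}

\subsection{Cosets of a line}

\begin{proposition}\label{prop:line}
The function $f$ is not affine on any coset of a line.
\end{proposition}
\begin{proof}
Write the coset as $\{\gamma(s+\varepsilon):s\in L\}$, and put
$\beta=\alpha\gamma^{d_{k}}$. The forms $s_{i}=s^{2^{i}}$, $i\in\Z_{m}$, are a
basis of $\Hom_{\F_{2}}(L,K)$. On the line itself,
\[
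  f(\gamma s)=\Tr_{L}\bigl((\beta+\bar\beta)s^{d_{k}}\bigr),
\]
and the coefficient is nonzero by \eqref{eq:beta}.

For $2\le j<m/2$ the $m$ translates of $\{-j\}\cup[0,j-1]$ in $\Z_{m}$ are
distinct sets of size $j+1$. By \eqref{eq:omega}, applied to the field $L$,
every function $\Tr_{L}(\beta's^{d_{j}})$ with $\beta'\in L^{\times}$ therefore
has degree $j+1$. If $k<m/2$, this shows that $\Omega_{\gamma L}\ne0$, which
settles all cosets. If $k>m/2$ and $\varepsilon\in L$, we apply it with
$j=m-k$, using Lemma~\ref{lem:reduce} over $L$.

It remains to treat $k>m/2$ and $\tau=\varepsilon+\bar\varepsilon\ne0$. Now
$m\in[k,2k-1]$. In
\[
  (s+\varepsilon)^{d_{k}}
  =(s+\varepsilon)\prod_{i=k}^{2k-1}(s+\varepsilon)^{2^{i}},
\]
the first factor and the factor with $i=m$ multiply to the affine function
$s^{2}+\tau s+\varepsilon\bar\varepsilon$. So the product has degree at most
$k$, and its part of degree $k$ is
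\[
  (s_{1}+\tau s_{0})\wedge\bigwedge_{i\in[k,2k-1]\setminus\{m\}}s_{i}.
\]
The contribution of $s_{1}$ vanishes if $2k-1>m$. If $2k-1=m$, it is indexed by
$\{1\}\cup[k,m-1]$, which is not a cyclic interval of $\Z_{m}$. The
contribution of $\tau s_{0}$ is indexed by the cyclic interval $[k,2k-1]$,
whose $m$ translates are distinct. After multiplying by $\beta$ and taking the
trace, the coefficient of $s_{k}\wedge\dots\wedge s_{2k-1}$ is therefore
$\tau(\beta+\bar\beta)\ne0$. Thus $f$ has degree $k$ on the coset.
\end{proof}

\subsection{Near-lines and parabolas}

\begin{lemma}[Special subspaces]\label{lem:special}
Suppose that $A$ is not a line and that $\{0,1,m,m+1\}$ is dependent. Then $A$
has one of the following forms.
\begin{enumerate}
\item A \emph{near-line}: some hyperplane $A_{0}$ of $A$ is contained in a line.
\item A \emph{parabola}: $s\mapsto\gamma_{0}s+\gamma_{1}s^{2}$ is a bijection
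$L\to A$, where $\gamma_{0},\gamma_{1}\in\Kx$ and
$\gamma_{1}/\gamma_{0}\notin L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:antipodal}, each space $\V_{i}=\langle\{i,i+m\}\rangle$ has
dimension two. Squaring maps $\V_{i}$ onto $\V_{i+1}$, and the hypothesis gives
$\V_{-1}\cap\V_{0}\ne0$. This intersection is stable under
$\eta\mapsto\eta^{q}$. Taking $c\eta+(c\eta)^{q}$ for a nonzero $\eta$ in it
and a suitable $c\in K$, we find a nonzero $L$-valued form
$s\in\V_{-1}\cap\V_{0}$. Both $s$ and $s^{2}$ lie in $\V_{0}$.

If $s^{2}$ is a multiple of $s$, then $s$ takes exactly two values, so its
kernel $A_{0}$ is a hyperplane of $A$. The forms $\xi_{0}$ and $\xi_{m}$ are
dependent on $A_{0}$, and \eqref{eq:antipodal} gives (1).

Otherwise $s$ and $s^{2}$ span $\V_{0}$, so
$\xi_{0}=\gamma_{0}s+\gamma_{1}s^{2}$ for some $\gamma_{0},\gamma_{1}\in K$.
Then $s\colon A\to L$ is injective, hence bijective. The conditions on
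$\gamma_{0},\gamma_{1}$ hold because $A$ is not a line.
\end{proof}

\begin{proposition}[Parameter close to $m$]\label{prop:weil}
If $m-k\le10$, then $f$ is not affine on any coset of a near-line or of a
parabola.
\end{proposition}
\begin{proof}
Suppose otherwise. In both cases there is a polynomial
\[
  X(s)=\varepsilon+\gamma_{0}s+\gamma_{1}s^{2},\qquad
  \gamma_{0}\ne0,\qquad \gamma_{1}=0\ \text{ or }\ \gamma_{1}/\gamma_{0}\notin L,
\]
such that $F(s)=f(X(s))$ is affine on a hyperplane of $L$. Then $F$ has a Walsh
coefficient of absolute value at least $q/2$.

\emph{A rational expression for $F$.} Put $j=m-k$, so that $2\le j\le10$, and
put $\alpha'=\alpha^{4^{j}}$. Let $\bar X$ be obtained from $X$ by conjugating
its coefficients. Since $4^{j}d_{k}=q^{2}-2^{j}q+4^{j}$, we have
$F(s)=\Tr_{L}R(s)$ whenever $X(s)\ne0$, where
\[
  R=\alpha'\,\frac{X^{4^{j}+1}}{\bar X^{2^{j}}}
   +\overline{\alpha'}\,\frac{\bar X^{4^{j}+1}}{X^{2^{j}}}\in L(s).
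\]
For $\mu\in L$, the function $R+\mu s$ has at most
$2\cdot4^{j}+2\cdot2^{j}+2<2^{22}$ poles, counted with multiplicity.

\emph{Non-degeneracy.} We check that $R+\mu s$ is not of the form $H^{2}+H$.
If $X$ and $\bar X$ are proportional, then $\gamma_{1}=0$ and
$\varepsilon/\gamma_{0}\in L$. After a translation of $s$ we get
$R=(\beta+\bar\beta)^{4^{j}}s^{d_{j}}$ with $\beta=\alpha\gamma_{0}^{d_{k}}$.
By \eqref{eq:beta}, $R+\mu s$ is then a polynomial of odd degree, as required.

Otherwise the separable polynomial $\bar X$ has a root $\theta$ that is not a
root of $X$. Both $R$ and $dR/ds$ have a pole of order exactly $2^{j}$ at
$\theta$, because the first summand of $R$ has derivative
$\alpha'\gamma_{0}X^{4^{j}}/\bar X^{2^{j}}$. If $R+\mu s=H^{2}+H$, then $H$ has
a pole of order $2^{j-1}$ at $\theta$. So $dR/ds+\mu=dH/ds$ has a pole of order
at most $2^{j-1}+1<2^{j}$ there, a contradiction.

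\emph{Conclusion.} By Result~\ref{res:weil}, and allowing for the at most two
zeros of $X$, every Walsh coefficient of $F$ has absolute value at most
$2^{23}\sqrt q+4$. For $m\ge61$ this is less than $q/2$.
\end{proof}

\section{The remaining flats}\label{sec:general}

We keep \eqref{eq:standing} and assume throughout this section that $A$ is not
a line. By \eqref{eq:antipodal}, antipodal pairs are independent.

\subsection{Small parameter: the leading part survives}

\begin{proposition}\label{prop:smallk}
If $k\le9$, then $\Omega_{A}\ne0$.
\end{proposition}
\begin{proof}
Identify an element $a$ of the $K$-dual of $\V$ with the vector
$(a(i))_{i\in\Z_{n}}$, where $a(i)=a(\xi_{i})$. Any $m$ consecutive forms are a
basis of $\V$ by Corollary~\ref{cor:moore}. So for each $p$ there are vectors
$a_{p}^{-}$ and $a_{p}^{+}$ with $a_{p}^{\pm}(p)=1$ and
\[
  a_{p}^{-}=0\ \text{ on }[p+1,p+m-1],\qquad
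  a_{p}^{+}=0\ \text{ on }[p-m+1,p-1].
\]
Put $P=\{-k\}\cup[0,k-1]$. We evaluate $\Omega_{A}$ on the $k+1$ vectors
\[
  a_{-k}^{-},\quad a_{0}^{-},\quad a,\quad a_{2}^{+},\ \dots,\ a_{k-1}^{+},
\]
where $a$ is variable. The result is $\sum_{i}\alpha_{i}D_{i}(a)$, where
$D_{i}(a)$ is the determinant of these vectors on the positions $P+i$.

Expanding along the fixed rows gives $D_{0}(a)=a(1)$. For $1\le i\le m-2k$ the
row $a_{-k}^{-}$ vanishes on $P+i$. For $2k-m\le i\le-1$ the row $a_{k-1}^{+}$
does. This leaves the shifts $i=m+u$ with $|u|\le2k-1$.

If $u\le-k$, the row $a_{0}^{-}$ vanishes on $P+i$. If $k\ge5$ and $u\ge4$, the
rows $a_{2}^{+}$ and $a_{3}^{+}$ both vanish at all positions of $P+i$ other
than $i-k$, so again $D_{i}=0$. The surviving shifts satisfy $1-k\le u\le3$ if
$k\ge5$, and $-2\le u\le5$ if $k=3$. For all of them
\[
  P+i\subseteq Z=[m-17,m+11].
\]

Suppose that $\Omega_{A}=0$. Then $\xi_{1}\in\langle Z\rangle$, so
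$\{1\}\cup Z$ contains a circuit $C$. The $2$-lift given by $\lambda(1)=2$ and
$\lambda(m+u)=2u$ has width $56<m$. Its only repeated value is taken at $1$ and
$m+1$. By Lemma~\ref{lem:arc} this value is both the maximum and the minimum on
$C$. Hence $C=\{1,m+1\}$, contrary to the independence of antipodal pairs.
\end{proof}

\subsection{Large parameter: an independent core}

Now let $k\ge11$. We shall apply Proposition~\ref{prop:criterion} with
\[
  b=5,\qquad g=11,\qquad I=[-1,10],\qquad T_{0}=I\cup\{k,-k\}.
\]
The set $T_{0}$ has $14$ elements.

\begin{lemma}\label{lem:core}
The set $T_{0}$ is independent.
\end{lemma}
\begin{proof}
If $k<m/2$, then $T_{0}\subseteq[-k,k]$ and Corollary~\ref{cor:moore} applies.
For the other values of $k$, suppose that $C\subseteq T_{0}$ is a circuit.

\emph{The range $k>3m/4$.} Put $j=m-k$, so that $2\le j<m/4$. Take the $2$-lift
with $\lambda(i)=2i$ on $I$ and $\lambda(\pm k)=\mp2j$. Its width is
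$2j+\max\{2j,20\}<m$. A value can be repeated only on the antipodal pair
$\{j,-k\}$. By Lemma~\ref{lem:arc}, $C$ is this pair, which is impossible.

\emph{The range $m/2<k<3m/4$.} Put $u=3k-2m$. This is an odd integer with
$|u|<m/2$. Take the $3$-lift with $\lambda(i)=3i$ on $I$ and
$\lambda(\pm k)=\pm u$. Its width is
\[
  \max\{|u|,3\}+\max\{|u|,30\}<m .
\]
A repeated value is shared by one of $\pm k$ and one element of $I$, and these
two indices differ by $\pm n/3$. Such a pair is independent by
Corollary~\ref{cor:moore}. So Lemma~\ref{lem:arc} shows that the maximum and
minimum of $\lambda$ on $C$ are distinct repeated values, namely $|u|$ and
$-|u|$. The only negative value on $I$ is $-3$. Hence $|u|=3$, and
\[
  k=n/3+\epsilon\ \text{ with }\epsilon=\pm1,\qquad
  C\subseteq\{-1,0,1,k,-k\}.
\]
Choose $t\equiv-\epsilon\pmod3$ with $n/6<t<n/4$. Then
$tk\equiv-\epsilon(n/3-t)\pmod n$. So these five indices have a $t$-lift with
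the five distinct values $0$, $\pm t$, $\pm(n/3-t)$, and its width is $2t<m$.
This contradicts Corollary~\ref{cor:moore}.
\end{proof}

\begin{lemma}[Extending the core]\label{lem:extend}
If $\{0,1,m,m+1\}$ is independent, then at least one of $\xi_{m+4}$ and
$\xi_{m+5}$ lies outside $\langle T_{0}\rangle$.
\end{lemma}
\begin{proof}
Assume that both forms lie in $\langle T_{0}\rangle$. Put
$J=I\cup\{m+4,m+5\}$. For $t\in\{2,4\}$ we use on $J$ the $t$-lift with
$\lambda(i)=ti$ on $I$ and $\lambda(m+c)=tc$. Its repeated values are $4t$ and
$5t$. We shall find a circuit inside $\{4,5,m+4,m+5\}$, which is a translate of
$\{0,1,m,m+1\}$.

Suppose first that $j=m-k\le10$. Take $t=2$ and $\lambda(\pm k)=\mp2j$. On
$T_{0}\cup J$ this lift has width at most $40$, and its minimum is attained
only at $k$. By Lemma~\ref{lem:arc}, no circuit in $T_{0}\cup J$ contains $k$.
Thus $\xi_{m+4}$ and $\xi_{m+5}$ lie in $\langle I\cup\{-k\}\rangle$, which has
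dimension $13$. So the $14$-element set $J$ contains a circuit. By
Lemma~\ref{lem:arc} its extreme values lie in $\{8,10\}$, as required.

Otherwise $j=\min\{k,m-k\}$ satisfies $11\le j\le(m-1)/2$. Choose
$e\in\{k,-k\}$ with $e\equiv j\pmod m$. The set $J\cup\{e\}$ has $15$ elements
and rank at most $14$, so it contains a circuit. If $j\le(m-3)/2$, take $t=2$
and $\lambda(e)=2j$; the width is $2j+2<m$. If $j=(m-1)/2$, take $t=4$ and
$\lambda(e)=-2$; the width is $44<m$. In both cases $\lambda(e)$ is a new value
outside $[4t,5t]$. By Lemma~\ref{lem:arc} the circuit again lies in
$\{4,5,m+4,m+5\}$.
\end{proof}

\begin{lemma}[The core of a special subspace]\label{lem:extendspecial}
If $A$ is a near-line or a parabola and $m-k\ge11$, then
$\xi_{m+4}\notin\langle T_{0}\rangle$.
\end{lemma}
\begin{proof}
Define the \emph{column} of an index to be its residue modulo $m$, taken in
$[-1,m-2]$. The elements of $T_{0}$ have distinct columns, all in $[-1,m-11]$,
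and $m+4$ has column $4$. Consider a linear relation on $T_{0}\cup\{m+4\}$. As
$\{4,m+4\}$ is independent, it suffices to show that all coefficients outside
column $4$ vanish.

For a near-line, restrict the relation to $A_{0}$. There $\xi_{i+m}$ is a
nonzero multiple of $\xi_{i}$. Also $[-1,m-11]$ is independent for $A_{0}$, by
Corollary~\ref{cor:moore} with $r=m-1$. The claim follows.

For a parabola, $\xi_{i}=\gamma_{0}^{2^{i}}s_{i}+\gamma_{1}^{2^{i}}s_{i+1}$,
where the $s_{i}=s^{2^{i}}$, $i\in\Z_{m}$, form a basis of $\V$. If the highest
column occurring in the relation is $c>4$, then $s_{c+1}$ occurs in exactly one
term. If the lowest is $c<4$, then $s_{c}$ does. Both are impossible.
\end{proof}

\section{Assembling the proofs}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For even $m$, use Lemma~\ref{lem:even}. Let $m$ be odd, and let $E$ be a flat
of dimension $m$ with direction space $A$. By Lemma~\ref{lem:reduce} we may
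assume \eqref{eq:standing}. We must show that $f$ is not affine on $E$.

By Proposition~\ref{prop:line} we may assume that $A$ is not a line, and by
Proposition~\ref{prop:smallk} that $k\ge11$. If $\{0,1,m,m+1\}$ is dependent
and $m-k\le10$, the claim follows from Lemma~\ref{lem:special} and
Proposition~\ref{prop:weil}.

In all other cases, Lemmas~\ref{lem:special}, \ref{lem:core}, \ref{lem:extend}
and~\ref{lem:extendspecial} give $c\in\{4,5\}$ with
$\rk(T_{0}\cup\{m+c\})=15$. This is condition (1) of
Proposition~\ref{prop:criterion} for $b=5$.

For condition (2), take $s$ disjoint blocks. At least $\lceil s/2\rceil$ of
them lie on the same side. Together with $I$, these are contained in $[-1,m-2]$
or in $[m+11,n+10]$. Each of these intervals has $m$ elements and is therefore
independent. So the rank in question is at least
\[
  12+5\lceil s/2\rceil\ge15+s .
\]
By Proposition~\ref{prop:criterion}, $f$ has degree at least $12$ on $E$.
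\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $A$ be the direction space of the flat. We must show that $\Omega_{A}\ne0$,
that is, that $f$ has degree $k+1$ on $A$. If $A\subseteq\gamma\F_{2^{m}}$, then
\[
  f(\gamma s)=\Tr_{\F_{2^{m}}/\F_{2}}\bigl((\beta+\bar\beta)s^{d_{k}}\bigr)
\]
with $\beta+\bar\beta\ne0$, as in \eqref{eq:beta}. In this case we pass to the
subspace $\gamma^{-1}A$ of $\F_{2^{m}}$. So it is enough to treat a field of
degree $n\in\{m,2m\}$ and an arbitrary $\alpha\ne0$, assuming for $n=2m$ that
antipodal pairs are independent.

From $4\sqrt{km}<r\le n$ we get $k<n/8$. We verify the conditions of
Proposition~\ref{prop:criterion} with $g=k$ and $b=c=(k-1)/2$.

\emph{The core.} Lift $T$ by $\lambda(i)=2i$ on $\{-k\}\cup[-1,k]$ and by
$\lambda(h+b)=2b+2h-n$. This $2$-lift has width $4k<r$. A value is repeated
only if $n=2m$, and then only on the antipodal pair $\{b,m+b\}$. By
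Lemma~\ref{lem:arc}, $T$ is independent.

\emph{A single block.} Let $B=[z,z+b-1]$ be a block. Dirichlet's approximation
theorem gives integers $t$ and $w$ with
\[
  1\le t\le\sqrt{n/k},\qquad tz\equiv w\pmod n,\qquad |w|\le\sqrt{nk}.
\]
Lift $I\cup B$ by $\lambda(i)=ti$ on $I$ and $\lambda(z+i)=w+ti$ on $B$. The
width is at most $|w|+tk\le2\sqrt{nk}<r$. Since $m$ is prime and $t<m$, a
repeated value would require $n=2m$ and an antipodal pair in $I\cup B$. There
is none, because blocks avoid $h+I$. So $I\cup B$ is independent and has rank
$g+1+b$. This gives condition (2) for $s\le b-3$.

\emph{Many blocks.} Let $s\ge b-2$. As $b\ge5k/11$ and $r>27m/k$, we have
$rb\ge6n$. By Corollary~\ref{cor:moore}, the union of $s$ disjoint blocks has
rank at least
\[
  rbs/n\ge6s\ge s+5(b-2)\ge s+2b+5=s+g+4 .
\]
Proposition~\ref{prop:criterion} now shows that $f$ has degree $k+1$ on $A$.
\end{proof}

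\begin{remark}[What the proof uses]
Bentness plays no part in the argument. The hypothesis that $\alpha$ is a
non-cube enters only through \eqref{eq:beta}. This is also where the two
parities of $m$ differ: for even $m$, condition \eqref{eq:beta} fails for some
$\gamma$, and the corresponding line is the flat of Lemma~\ref{lem:even}.
\end{remark}

\end{document}
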